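\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}

\newcommand{\qq}{{\mathfrak q}}

\begin{document}

\title{Monomial ideals with prescribed\\ symbolic depth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Trung proved that every positive numerical function which is periodic for $t \gg 0$ has the form $\depth R/I^{(t)}$, where $I$ is a homogeneous ideal in a polynomial ring $R$ over a purely transcendental extension of a given field. We give a short and elementary proof of this theorem. The ideal is written down explicitly, and the depths of its symbolic powers are obtained from one degree count and one exact sequence. Moreover, the ideal is monomial and the field need not be extended, which answers a question of Nguyen and Trung.
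\end{abstract}

\subjclass[2020]{13C15, 13F55}
\keywords{symbolic power, depth, projective dimension, monomial ideal, periodic function}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

Let $I$ be a homogeneous ideal in a polynomial ring $R$ over a field $k$. The {\em symbolic powers} of $I$ are the ideals
$$I^{(t)} = \bigcap_{\wp} \,(I^tR_\wp \cap R), \quad t \ge 1,$$
where $\wp$ runs over the minimal primes of $I$. The function $\depth R/I^{(t)}$ is called the {\em symbolic depth function} of $I$. This paper concerns the problem of which numerical functions arise in this way.

For ordinary powers the problem is solved. Brodmann \cite{Br} showed that $\depth R/I^t$ is eventually constant. H\`a, Nguyen, Trung and Trung \cite{HNTT} realized every eventually constant non-negative numerical function by a monomial ideal, thereby proving a conjecture of Herzog and Hibi \cite{HH}.

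Symbolic depth functions can oscillate forever. A numerical function is called {\em asymptotically periodic} if it is periodic for $t \gg 0$. The main theorem of Nguyen and Trung \cite[Theorem 6.1]{NT} states that every asymptotically periodic positive numerical function is the symbolic depth function of a homogeneous ideal over a purely transcendental extension of $k$. They asked whether a monomial ideal over $k$ itself would suffice \cite[Question 6.4]{NT}, and the question is repeated in the survey \cite[Section 4]{HT}. We give a short proof of their theorem in this stronger form.
\medskip

\noindent {\bf Theorem \ref{main}.}
{\em Let $k$ be any field and $\phi(t)$ an asymptotically periodic positive numerical function. There is a monomial ideal $I$ in a polynomial ring $R$ over $k$ with $\depth R/I^{(t)} = \phi(t)$ for all $t \ge 1$.}
\medskip

The only earlier proof known to us is the original one, which is also outlined in \cite{HT}. It starts from ideals of the form $M \cap (P,u) \cap (Q,v)$ in $k[x,y,z,u,v]$. By Takayama's formula for local cohomology, the symbolic depth function of such an ideal has the value 2 or 1 according to whether the containment
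$$M^t \subseteq P^t + Q^t$$
holds or fails \cite[Proposition 4.1]{NT}. This containment is then decided for four families of ideals, mostly through case analyses of systems of diophantine inequalities. Finally, a general function is assembled by multiplying ideals in disjoint sets of variables and lowering the depth with a Bertini-type theorem for symbolic powers. It is the last step that enlarges the field and loses the monomial structure.

We keep the idea of encoding a set of exponents by the above containment, but we make two changes. First, a failure of the containment is used to produce an associated prime of a sum $A+B$, where $I^{(t)} = A \cap B$. We are free to choose the dimension of this prime, and that dimension determines $\depth R/I^{(t)}$. Thus every value of $\phi$ is reached directly, and there is no need to add depth functions or to lower them. Second, we prescribe the exponents for which the containment fails, rather than those for which it holds. It is enough to obtain a single exponent or an arithmetic progression. For these sets we can choose $M$ so that a monomial of $M^t$ outside $P^t+Q^t$ must have the largest possible degree, and the diophantine analysis reduces to a comparison of degrees. Apart from standard facts on monomial ideals, the proof uses only two textbook inequalities for depth.

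Some further ingredients also have their origin in \cite{NT}. The ideal $P = (x^m,y^m)$ and the use of the monomial $xy^{m-1}$ to detect divisibility by $m$ appear in \cite[Lemma 4.3]{NT}. The Mayer--Vietoris sequence is combined with the distributive law for monomial ideals in \cite[Lemma 1.7]{NT}, and an embedded prime of a sum causes the depth to drop in the squarefree examples of \cite[Theorem 2.8]{NT}. However, no result of \cite{NT} is used in the proof of Theorem \ref{main}.

There are three sections. Section 1 contains two general lemmas on intersections of monomial ideals. In Section 2 we construct containments which fail at one exponent or along one arithmetic progression. The ideal of Theorem \ref{main} is defined and its symbolic depth function is computed in Section 3.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Intersections of monomial ideals}

Let $R$ be a polynomial ring over a field $k$. For an ideal $J$ and $t \le 0$ we set $J^t = R$. A monomial belongs to a sum of monomial ideals if and only if it belongs to one of the summands. Consequently, sums and intersections of monomial ideals distribute over each other.

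The following description of symbolic powers is well known (cf. \cite[Lemma 3.1]{HHT}).

\begin{lem} \label{symbolic}
Let $Y_1,\ldots,Y_s$ be sets of variables, none of which contains another. For each $i$, let $J_i$ be a proper ideal which is generated by monomials in $Y_i$ and contains a power of every variable of $Y_i$. If $I = J_1 \cap \cdots \cap J_s$, then $I^{(t)} = J_1^t \cap \cdots \cap J_s^t$ for all $t \ge 1$.
\end{lem}

\begin{proof}
The minimal primes of $I$ are the ideals $\wp_i = (Y_i)$, and $I^tR_{\wp_i} = J_i^tR_{\wp_i}$. The ideal $J_i^t$ is $\wp_i$-primary because it is extended from an ideal of $k[Y_i]$ whose radical is maximal. Hence $I^tR_{\wp_i} \cap R = J_i^t$.
\end{proof}

We need two facts on non-zero finitely generated graded $R$-modules, which follow from \cite[Propositions 1.2.13 and 1.2.9]{BH}.
\begin{enumerate}
\item[(D1)] If $E'$ is a non-zero submodule of $E$, then $\depth E \le \dim E'$.
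\item[(D2)] If $0 \to E' \to E \to E'' \to 0$ is exact and $\depth E'' < \depth E$, then $\depth E' = \depth E''+1$.
\end{enumerate}

We say that a proper monomial ideal $J$ {\em omits} a variable if that variable divides no minimal monomial generator of $J$. The omitted variables form a regular sequence on $R/J$. A variable omitted by two monomial ideals is also omitted by their sum, product and intersection.

\begin{lem} \label{depth}
Let $A, B$ be proper monomial ideals of $R$ and $d \ge 1$. Assume that \par
{\rm (i)} each of the ideals $A$ and $B$ omits at least $d$ variables, \par
{\rm (ii)} $A+B$ omits at least $d-1$ variables, \par
{\rm (iii)} $R/(A+B)$ has a non-zero graded submodule of dimension at most $d-1$. \par
\noindent Then $\depth R/(A \cap B) = d$.
\end{lem}

\begin{proof}
Consider the Mayer--Vietoris sequence
$$0 \to R/(A \cap B) \to R/A \oplus R/B \to R/(A+B) \to 0.$$
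The middle term has depth at least $d$ by (i). The last term has depth exactly $d-1$ by (ii), (iii) and (D1). Now apply (D2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Basic containments of powers}

In this section we work in $k[x,y,z]$. Given integers $m \ge 4$ and $c \ge 1$, set
\begin{gather*}
P = (x^m,y^m), \quad Q = (z^c),\\
f = xy^{m-1}z^c, \quad g = y^{m-1}z^{c+1}, \quad h = x^{m-1}y^{m+c-2}.
\end{gather*}
We consider an ideal $M$ together with a set of exponents $T$, of one of two types:
\begin{enumerate}
\item[{\bf I}:] $M = (g,h) + (x,y,z)^{2m+c}$ and $T = \{c\}$,
\item[{\bf II}:] $M = (f,g,h) + (x,y,z)^{2m+c}$ and $T = \{c,\, c+m,\, c+2m, \ldots\}$.
\end{enumerate}

\begin{prop} \label{basic}
For both types and all $t \ge 1$, \par
{\rm (i)} $M^{t+1} \subseteq P^t+Q^t$, \par
{\rm (ii)} $M^t \not\subseteq P^t+Q^t$ if and only if $t \in T$.
\end{prop}

\begin{proof}
A monomial $w = x^\alpha y^\beta z^\gamma$ lies outside $P^t+Q^t$ if and only if
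\begin{equation} \label{outside}
\lfloor \alpha/m \rfloor + \lfloor \beta/m \rfloor \le t-1 \quad \text{and} \quad \gamma \le ct-1.
\end{equation}
The remainders of $\alpha$ and $\beta$ modulo $m$ are at most $m-1$, so \eqref{outside} implies
\begin{equation} \label{bound}
\deg w \le m(t-1) + 2(m-1) + (ct-1) = (m+c)t + (m-3),
\end{equation}
with equality only if $\alpha \equiv -1$ modulo $m$ and $\gamma = ct-1$.

The generators $f$ and $g$ have degree $m+c$, the generator $h$ has degree $(m+c)+(m-3)$, and the remaining generators of $M$ have degree $(m+c)+m$. In particular, every monomial of $M^{t+1}$ has degree at least $(m+c)(t+1)$ and so violates \eqref{bound}. This proves (i).

For (ii), suppose that a product $w$ of $t$ generators of $M$ lies outside $P^t+Q^t$. As $f,g \in Q$, some factor of $w$ is different from $f$ and $g$. Since $m-3 > 0$, the bound \eqref{bound} shows that there is exactly one such factor, that it is $h$, and that equality holds in \eqref{bound}. Thus $w = f^ig^jh$ with $i+j+1 = t$, where $i = 0$ for type {\bf I}. We have
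$$\alpha = i+m-1, \quad \gamma = c(t-1)+j.$$
The conditions for equality now say that $m$ divides $i$ and $j = c-1$. Hence $t = c+i \in T$.

Conversely, let $t = c+m\ell \in T$, where $\ell = 0$ for type {\bf I}. Then the monomial
$$f^{m\ell}g^{c-1}h = x^{m(\ell+1)-1}\,y^{m(t-\ell)-1}\,z^{ct-1}$$
belongs to $M^t$ and satisfies \eqref{outside}.
\end{proof}

\begin{ex}
For $m = 4$ and $c = 2$, the ideal of type {\bf II} is
$$M = (xy^3z^2,\, y^3z^3,\, x^3y^4) + (x,y,z)^{10}.$$
The containment $M^t \subseteq (x^4,y^4)^t + (z^{2t})$ fails precisely for $t = 2,6,10,\ldots$. The first two failures are caused by the monomials $x^3y^7z^3$ and $x^7y^{19}z^{11}$. If we delete the generator $xy^3z^2$, only the failure at $t = 2$ remains.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Realization of asymptotically periodic functions}

We can now prove the main result.

\begin{thm} \label{main}
Let $k$ be any field and $\phi(t)$ an asymptotically periodic positive numerical function. There is a monomial ideal $I$ in a polynomial ring $R$ over $k$ with $\depth R/I^{(t)} = \phi(t)$ for all $t \ge 1$.
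\end{thm}

We first describe the ideal. Let $n = \max_{t \ge 1}\phi(t)$. Choose $m \ge 4$ such that $\phi(t+m) = \phi(t)$ for all $t > m$; any sufficiently large multiple of the eventual period will do. The sets
$$
T_c = \begin{cases}
\{c\} & \text{if } 1 \le c \le m,\\
\{c,\, c+m,\, c+2m, \ldots\} & \text{if } m < c \le 2m
\end{cases}
$$
form a partition of the positive integers, and $\phi(t) = \phi(c)$ for $t \in T_c$.

Let $X = \{x_c,y_c,z_c \mid 1 \le c \le 2m\}$ be a set of $6m$ variables and
$$R = k[X,u_1,\ldots,u_n,v_1,\ldots,v_n].$$
For $1 \le c \le 2m$, let $M_c,P_c,Q_c$ be the ideals of Section 2 with parameters $m$ and $c$, written in the variables $x_c,y_c,z_c$ and extended to $R$. We take type {\bf I} if $c \le m$ and type {\bf II} if $c > m$, so that the corresponding set of exponents is $T_c$. Let $\qq_c$ be the ideal generated by $X \setminus \{x_c,y_c,z_c\}$. Set
\begin{align*}
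M &= M_1 + \cdots + M_{2m},\\
K_c &= P_c + \qq_c + (u_1,\ldots,u_n),\\
L_c &= Q_c + \qq_c + (v_{\phi(c)},\ldots,v_n),
\end{align*}
and define
\begin{equation} \label{ideal}
I = M \cap \bigcap_{c=1}^{2m} (K_c \cap L_c).
\end{equation}

The next lemma shows that for each $t$, exactly one of the ideals $K_b^t+L_c^t$ fails to contain $M^t$.

\begin{lem} \label{select}
Let $t \ge 1$ and $1 \le b,c \le 2m$. Then $M^t \not\subseteq K_b^t+L_c^t$ if and only if $b = c$ and $t \in T_c$.
\end{lem}

\begin{proof}
All generators of $M$ have degree at least 2. If $b \neq c$, then $(X) = \qq_b+\qq_c$, and therefore
$$M^t \subseteq (\qq_b+\qq_c)^{2t} \subseteq \qq_b^t+\qq_c^t \subseteq K_b^t+L_c^t.$$

Now let $b = c$. We have $M_c \subseteq M \subseteq M_c+\qq_c^2$. For $1 \le j \le t$, Proposition \ref{basic}(i) and the inequality $2j \ge j+1$ give
$$M_c^{t-j}\qq_c^{2j} \subseteq \big(P_c^{t-j-1}+Q_c^{t-j-1}\big)\,\qq_c^{j+1} \subseteq K_c^t+L_c^t.$$
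Hence $K_c^t+L_c^t$ contains $M^t$ if and only if it contains $M_c^t$. Setting all variables other than $x_c,y_c,z_c$ equal to zero, we see that this happens if and only if $M_c^t \subseteq P_c^t+Q_c^t$. By Proposition \ref{basic}(ii), the last condition means $t \notin T_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be the ideal \eqref{ideal}. The ideals $M$, $K_c$, $L_c$ satisfy the assumptions of Lemma \ref{symbolic} with the sets of variables
$$X, \qquad (X \setminus \{z_c\}) \cup \{u_1,\ldots,u_n\}, \qquad (X \setminus \{x_c,y_c\}) \cup \{v_{\phi(c)},\ldots,v_n\}.$$
Indeed, none of these $4m+1$ sets contains another: the set of $K_c$ is the only one without $z_c$, the set of $L_c$ is the only one without $x_c$, and $X$ is the only one that contains neither $u_n$ nor $v_n$. Fix $t \ge 1$. By Lemma \ref{symbolic}, $I^{(t)} = A \cap B$, where
$$A = M^t \cap K_1^t \cap \cdots \cap K_{2m}^t, \qquad B = M^t \cap L_1^t \cap \cdots \cap L_{2m}^t.$$

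Let $c$ be the index with $t \in T_c$. Put $d = \phi(c) = \phi(t)$ and $J = K_c^t+L_c^t$. By the distributive law and Lemma \ref{select},
$$A+B = M^t \cap \bigcap_{1 \le a,b \le 2m} (K_a^t+L_b^t) = M^t \cap J \neq M^t.$$
We check the three conditions of Lemma \ref{depth}. \par
(i) The ideal $A$ omits $v_1,\ldots,v_n$, the ideal $B$ omits $u_1,\ldots,u_n$, and $n \ge d$. \par
(ii) Both $M^t$ and $J$ omit $v_1,\ldots,v_{d-1}$, hence so does $A+B = M^t \cap J$. \par
(iii) The submodule $M^t/(M^t \cap J)$ of $R/(A+B)$ is non-zero and is annihilated by $J$. Since $\sqrt{J}$ contains every variable except $v_1,\ldots,v_{d-1}$, its dimension is at most $d-1$. \par
Therefore, $\depth R/I^{(t)} = d = \phi(t)$.
\end{proof}

Since $k$ is arbitrary and monomial ideals are homogeneous, Theorem \ref{main} contains \cite[Theorem 6.1]{NT}. The consequence for the projective dimension drawn in \cite[Theorem 6.3]{NT} carries over to monomial ideals by the same argument.

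\begin{cor} \label{projective}
Let $k$ be any field and $\psi(t)$ an asymptotically periodic non-negative numerical function with maximum $\mu$. For some integer $e$, the polynomial ring over $k$ in $\mu+e+2$ variables has a monomial ideal $I$ with $\pd I^{(t)} = \psi(t)+e$ for all $t \ge 1$.
\end{cor}

\begin{proof}
Take $R$ and $I$ from Theorem \ref{main} for $\phi(t) = \mu+1-\psi(t)$, and let $e = \dim R-\mu-2$. The Auslander--Buchsbaum formula gives $\pd I^{(t)} = \dim R-\phi(t)-1 = \psi(t)+e$.
\end{proof}

\begin{rem}
Every monomial ideal has an asymptotically periodic symbolic depth function \cite[Corollary 3.2]{NT}, because its symbolic Rees algebra is finitely generated \cite[Theorem 3.2]{HHT}. Together with Theorem \ref{main}, this gives a complete classification. Over any field, a positive numerical function is the symbolic depth function of a monomial ideal if and only if it is asymptotically periodic.
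\end{rem}

The ring constructed above has $6m+2n$ variables, a number which depends on the period of $\phi$ and on the place where the periodicity starts. So our construction does not settle \cite[Question 6.5]{NT}, which asks whether a homogeneous ideal of height 2 in $n+3$ variables is always enough.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{9}

\bibitem{Br} M. Brodmann, {\em The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. {\bf 86} (1979), 35--39.

\bibitem{BH} W. Bruns and J. Herzog, {\em Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics {\bf 39}, Cambridge University Press, 1993.

\bibitem{HNTT} H. T. H\`a, H. D. Nguyen, N. V. Trung and T. N. Trung, {\em Depth functions of powers of homogeneous ideals}, Proc. Amer. Math. Soc. {\bf 149} (2021), 1837--1844.

\bibitem{HT} H. T. H\`a and N. V. Trung, {\em Depth functions and symbolic depth functions of homogeneous ideals}, arXiv:2106.08203.

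\bibitem{HH} J. Herzog and T. Hibi, {\em The depth of powers of an ideal}, J. Algebra {\bf 291} (2005), 534--550.

\bibitem{HHT} J. Herzog, T. Hibi and N. V. Trung, {\em Symbolic powers of monomial ideals and vertex cover algebras}, Adv. Math. {\bf 210} (2007), 304--322.

\bibitem{NT} H. D. Nguyen and N. V. Trung, {\em Depth functions of symbolic powers of homogeneous ideals}, Invent. Math. {\bf 218} (2019), 779--827. Statement numbers refer to arXiv:1907.06468.

\end{thebibliography}

\end{document}
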